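\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\gl}{\mathrm{global}}
\newcommand{\lo}{\mathrm{local}}
\newcommand{\bl}{\mathrm{blind}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Cooperative Multiplexing in the Half Duplex Relay Channel with Arbitrary Antennas and Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A half duplex relay can raise both the diversity and the multiplexing gain of a fading link. With multiple antennas, the resulting diversity multiplexing tradeoff (DMT) has been known only for special networks or for links with equal SNR exponents. We determine it for all antenna numbers and all SNR exponents, whether the relay chooses its listening time from all the channels, from its incoming channel alone, or in advance. In each case the answer is a minimum over finitely many explicit candidates. For the network of Nagpal, Pawar, Tse and Nikoli\'c we obtain closed forms under all three strategies, and we correct their formula for proximity gains between $\sqrt3$ and $3$. For equal exponents we find exactly which antenna configurations attain the full duplex DMT, and we disprove a closed form conjectured by Karmakar and Varanasi.
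\end{abstract}

\section{Introduction}

A relay helps a wireless link in two ways. It supplies extra paths, which lowers the error probability. When it is close to a terminal it can also serve as an extra antenna of that terminal, which raises the rate. The DMT \cite{ZT} measures both effects by one curve. For a half duplex relay this curve depends on the antenna numbers $(m,k,n)$ at source, relay and destination, on the position of the relay, and on what the relay knows when it decides how long to listen.

The multiple antenna problem was formulated in \cite{YE}, and the case $(1,1,1)$ was solved in \cite{PAT}. Nagpal, Pawar, Tse and Nikoli\'c \cite{NPTN} modeled distance by giving the links different SNR exponents. They stated a formula for the $(1,1,2)$ network with a fully informed relay, and treated less informed relays numerically for multiplexing gains above $1$. Later work went in two directions. For general antenna numbers and \emph{equal} exponents, L\'ev\^eque, Vignat and Y\"uksel \cite{LVY} expressed the DMT of a fixed schedule through convex programs, and Karmakar and Varanasi \cite{KV10,KV12} reduced the DMT of a fully informed relay to a two-variable optimization. For unequal exponents and \emph{single} antennas, Kolte, \"Ozg\"ur and Diggavi \cite{KOD} studied a relay that knows only its incoming channel. For this last model, which is the practical one, we know of no general multiple antenna result even with equal exponents.

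In this paper we remove all of these restrictions. Theorem~\ref{thm:main} gives the DMT for every $(m,k,n)$, every triple of exponents and each of the three strategies of \cite{NPTN}. It shows that a relay which knows its incoming channel needs only one scalar function of it. We then solve the $(1,1,2)$ network in closed form, and find that \cite[Theorem III.1]{NPTN} misses one outage event. For equal exponents we determine when half duplex operation costs nothing, and settle the conjecture of \cite{KV10} in the negative. Two ideas are behind these results.
\begin{enumerate}
\item \emph{Counting modes level by level:} We describe a fade by the number of channel modes whose SNR exceeds $\rho^t$, for each level $t$. We compute the probability that the modes of two links overlap. The total exponent is an integral over $t$ of a quadratic in these counts. Unlike the eigenvalue laws in \cite{LVY,KV12}, this description retains the spectrum of the source-relay link itself, which is what the relay observes.
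\item \emph{Pairs of fades that look alike:} A long listening time protects the cut around the source, and a short one protects the cut around the destination. A schedule therefore fails only because of two fades, one for each cut, that the relay cannot tell apart. This gives one formula for all three strategies.
\end{enumerate}

\section{System Model}\label{sec:model}

The source $S$, relay $R$ and destination $D$ have $m$, $k$ and $n$ antennas. The links $S\to R$, $R\to D$ and $S\to D$ have matrices $\Gb\in\mathbb C^{k\times m}$, $\Fb\in\mathbb C^{n\times k}$ and $\Hb\in\mathbb C^{n\times m}$, and average SNRs $\rho^a$, $\rho^b$ and $\rho^c$, where $a,b,c\ge0$. All matrix entries and noise samples are independent $\mathcal{CN}(0,1)$. The matrices are constant over a codeword, whose length is unrestricted. For each channel realization, $S$ and $R$ have unit average power. At each symbol time $R$ either listens or transmits. The model of \cite{NPTN} is $(m,k,n)=(1,1,2)$ with $b=c=1$ and proximity gain $a=\eta\geq 1$.

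The source knows only the statistics, and the destination knows all three matrices. As in \cite{NPTN}, there are three strategies for the relay.
\begin{itemize}
\item \emph{Global:} Its mode may depend on $\Gb,\Fb,\Hb$ and on its past received signals.
\item \emph{Local:} It knows only $\Gb$ and its past received signals, and its mode may depend on these.
\item \emph{Blind:} Its sequence of modes is fixed in advance.
\end{itemize}
For a strategy $X$, let $d_X(r)$ be the supremum of $\liminf_{\rho\to\infty}-\log P_e/\log\rho$ over families of codes of rate $r\log\rho$. We write $d_{p,q}$ for the DMT of a $p\times q$ link, which interpolates $(p-r)(q-r)$ linearly between integers \cite{ZT}. The expression $yz/(y+z)$ is read as $0$ when $y=z=0$.

\section{Diversity-Multiplexing Tradeoff}\label{sec:dmt}

A \emph{state} at level $t\ge0$ is a quadruple of nonnegative integers $(U,V,Y,Z)$ with
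\[
U\le\min\{m,n\},\qquad U+Y\le m,\qquad Y\le V\le\min\{k,U+Y\},\qquad Z\le\min\{k,n-U\},
\]
such that $U=0$ if $t\ge c$, $V=0$ if $t\ge a$, and $Z=0$ if $t\ge b$. Informally, $U$ and $V$ count the modes of $S\to D$ and $S\to R$ above level $t$, while $Y$ and $Z$ count the dimensions that $S\to R$ and $R\to D$ add to the direct link. A \emph{pattern} $P$ is a step function that chooses a state at each level. It has five coordinates:
\begin{gather}
x=\int U\,dt,\qquad y=\int Y\,dt,\qquad z=\int Z\,dt,\qquad w=\int_0^a(m-V)(k-V)\,dt,\nonumber\\
e=w+\int_0^c(m-U)(n-U)\,dt+\int_0^a(V-Y)(m-U-Y)\,dt+\int_0^b(k-Z)(n-U-Z)\,dt.\label{eq:e}
\end{gather}
We call $e$ the \emph{cost}. The numbers $a,b,c$ cut $[0,\max\{a,b,c\})$ into at most three \emph{bands}, and the set of states is constant on each band. The coordinates are linear in the fractions of each band spent in each state. These fractions range over a product $\Sigma$ of at most three simplices, and we identify a pattern with its point in $\Sigma$. Put $\Sigma_d=\Sigma\cap\{e\le d\}$.

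The \emph{observation} of a pattern is $(x,y,z)$ for the global strategy, $w$ for the local strategy, and a constant for the blind strategy. Write $P\sim_XP'$ if $P$ and $P'$ have the same observation. With primes marking the coordinates of $P'$, let
\begin{equation}\label{eq:R}
\mathcal R(P,P')=\max_{0\le f\le1}\min\{x+fy,\ x'+(1-f)z'\}
=\min\Big\{x+y,\ x'+z',\ \frac{xz'+x'y+yz'}{y+z'}\Big\}.
\end{equation}
The last entry is omitted if $y+z'=0$. In particular $\mathcal R(P,P)=x+yz/(y+z)$.

\begin{thm}\label{thm:main}
For all $m,k,n\ge1$, all $a,b,c\ge0$, each strategy $X$ and every $r>0$,
\begin{equation}\label{eq:main}
d_X(r)=\min\big\{\max\{e,e'\}:\ P\sim_XP',\ \mathcal R(P,P')\le r\big\}.
\end{equation}
Equivalently, $d_X(r)\le d$ if and only if $r\ge r_X(d)$, where
\[
r_X(d)=\min\{\mathcal R(P,P'):\ P,P'\in\Sigma_d,\ P\sim_XP'\}.
\]
\end{thm}

The minimum can be evaluated in finitely many steps. Let $\mathcal E_d$ be the vertex set of $\Sigma_d$. It consists of the patterns with $e\le d$ that are constant on every band, together with the patterns that have a single jump inside one band, at the position determined by $e=d$. Its size is polynomial in $m,k,n$.

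\begin{cor}\label{cor:finite}
For every $d\geq0$,
\[
r_\gl(d)=\min_{P\in\mathcal E_d}\Big(x+\frac{yz}{y+z}\Big),\qquad
r_\bl(d)=\min_{P,P'\in\mathcal E_d}\mathcal R(P,P').
\]
The value $r_\lo(d)$ is the least $\mathcal R(P,P')$ with $w=w'$ and with $P,P'$ on edges of $\Sigma_d$. For each pair of edges it is found by solving at most one quadratic equation.
\end{cor}
\begin{IEEEproof}
The function $x+yz/(y+z)$ is concave, so its minimum over a polytope is attained at a vertex. For fixed $P'$ and $r_0$, the set $\{P:\mathcal R(P,P')\ge r_0\}$ is either empty or of the form $\{x+fy\ge r_0\}$, where $f$ is the largest value in $[0,1]$ with $x'+(1-f)z'\ge r_0$. Thus $\mathcal R$ is quasi-concave in $P$, and likewise in $P'$. This gives the blind formula.

In the local case, apply the same argument to each slice of $\Sigma_d$ on which $w$ is constant. The vertices of a slice lie on edges of $\Sigma_d$, and they are vertices of $\Sigma_d$ or move affinely with $w$. By \eqref{eq:R} it remains to minimize, over an interval of $w$, two affine functions and a quadratic divided by an affine function.
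\end{IEEEproof}

The coordinate $V$ matters only for the local strategy. Indeed
\begin{equation}\label{eq:id}
(m-V)(k-V)+(V-Y)(m-U-Y)=(k-Y)(m-U-Y)+(k-V)(U+Y-V),
\end{equation}
and the last term is nonnegative and vanishes for $V=\min\{k,U+Y\}$. It follows that $e=0$ forces $U$, $Y$ and $Z$ to be maximal in turn, which gives the following.

\begin{cor}
Let $q=\min\{m,n\}$. For all three strategies the maximum multiplexing gain is $cq+y_0z_0/(y_0+z_0)$, where
\begin{align*}
y_0&=\min\{a,c\}\min\{k,m-q\}+(a-c)^+\min\{k,m\},\\
z_0&=\min\{b,c\}\min\{k,n-q\}+(b-c)^+\min\{k,n\}.
\end{align*}
\end{cor}

For $a=\eta\geq1$ and $b=c=1$, cooperation thus adds multiplexing gain exactly when $\eta>1$ and $n>m$.

The upper bound in Theorem~\ref{thm:main} is proved next. The matching scheme and its schedule follow in Sections~\ref{sec:scheme} and~\ref{sec:schedule}.

\subsection{Cut-Set DMT upper bound}

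Define random variables $x_\rho,y_\rho,z_\rho$ by
\begin{align*}
x_\rho\log\rho&=\log\det(\Ib+\rho^c\Hb^\dagger\Hb),\\
(x_\rho+y_\rho)\log\rho&=\log\det(\Ib+\rho^c\Hb^\dagger\Hb+\rho^a\Gb^\dagger\Gb),\\
(x_\rho+z_\rho)\log\rho&=\log\det(\Ib+\rho^c\Hb\Hb^\dagger+\rho^b\Fb\Fb^\dagger).
\end{align*}
Let $V_\rho(t)$ be the number of eigenvalues of $\Ib+\rho^a\Gb^\dagger\Gb$ above $\rho^t$, and put $w_\rho=\int_0^a(m-V_\rho)(k-V_\rho)\,dt$. This is a function of $\Gb$ alone. The normalized cut-set value for a listening fraction $f$ is
\[
C_\rho(f)=x_\rho+\min\{fy_\rho,(1-f)z_\rho\}.
\]

\begin{lem}[proved in Appendix~\ref{app:ld}]\label{lem:ld}
The following hold for all sufficiently large $\rho$.
\begin{enumerate}
\item[(a)] If a closed set $\mathcal C\subset\mathbb R^4$ contains the point $(x,y,z,w)$ of no pattern in $\Sigma_d$, then $\Pr\{(x_\rho,y_\rho,z_\rho,w_\rho)\in\mathcal C\}\le\rho^{-d}$.
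\item[(b)] Given a pattern and $\epsilon>0$, there is a set $\mathcal G$ of matrices with $\Pr\{\Gb\in\mathcal G\}\ge\rho^{-w-\epsilon}$ such that, for every $\Gb\in\mathcal G$,
\[
\Pr\{x_\rho\le x+\epsilon,\ y_\rho\le y+\epsilon,\ z_\rho\le z+\epsilon\mid\Gb\}\ge\rho^{-(e-w)-\epsilon}.
\]
\end{enumerate}
\end{lem}

Fix a code of length $T$ and a channel realization, and let $f$ be the expected fraction of symbols during which $R$ listens. The cut-set bound shows that the information reaching $D$ is at most $T(C_\rho(f)\log\rho+\kappa_0)$, where $\kappa_0$ depends only on $m,k,n$ (cf.\ \cite{YE}). To see that this covers modes which depend on the received signal, condition each term of the two cut sums on the current mode, at a cost of at most one bit per symbol. Then absorb the allocation of power using Jensen's inequality and the bound $\det(\Ib+p\Ab)\le(1+p)^N\det(\Ib+\Ab)$ for $N\times N$ matrices $\Ab\succeq0$. By Fano's inequality, whenever $C_\rho(f)\le r-\epsilon$ the conditional error probability is at least $\epsilon/(2r)$ for large $\rho$.

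Now let $P\sim_XP'$ and $\mathcal R=\mathcal R(P,P')<r-3\epsilon$. For every $f$, either $x+fy\le\mathcal R$ or $x'+(1-f)z'\le\mathcal R$. We claim that
\begin{equation}\label{eq:conv}
\Pr\{C_\rho(f)\le\mathcal R+2\epsilon\}\ge\rho^{-\max\{e,e'\}-2\epsilon}.
\end{equation}
\begin{itemize}
\item \emph{Global.} Here $(x,y,z)=(x',y',z')$, so the event in Lemma~\ref{lem:ld}(b) for $P$ gives $C_\rho(f)\le\mathcal R+2\epsilon$ for every $f$.
\item \emph{Blind.} Here $f$ is not random. Use the event for $P$ if $x+fy\le\mathcal R$, and the event for $P'$ otherwise.
\item \emph{Local.} The signal heard by $R$ does not involve $\Hb$ or $\Fb$, so $f=f(\Gb)$. Take the set $\mathcal G$ of $P$ and fix $\Gb\in\mathcal G$. If $x+fy\le\mathcal R$, the event in \eqref{eq:conv} has conditional probability at least $\rho^{-(e-w)-\epsilon}$. Otherwise we use $P'$. Since $(x_\rho,z_\rho)$ is independent of $\Gb$, the lemma shows that $\{x_\rho\le x'+\epsilon,\ z_\rho\le z'+\epsilon\}$ has conditional probability at least $\rho^{-(e'-w')-\epsilon}$ for \emph{every} $\Gb$. As $w=w'$, integrating over $\mathcal G$ gives \eqref{eq:conv}.
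\end{itemize}
Hence $d_X(r)\le\max\{e,e'\}$ whenever $\mathcal R(P,P')<r$. If $\mathcal R(P,P')=r>0$, mix both patterns with a fraction $\lambda$ of the all-zero pattern. This preserves $\sim_X$, multiplies $\mathcal R$ by $1-\lambda$, and changes the costs by $O(\lambda)$. Letting $\lambda\to0$ proves the upper bound in \eqref{eq:main}.

\section{Achievability: Relaying Scheme}\label{sec:scheme}

We use the quantize-map scheme of Avestimehr, Diggavi and Tse \cite{ADT}. The source sends a random Gaussian codeword. The relay listens for a fraction $f$ of the block, quantizes what it hears at the noise level, and maps the result to a random Gaussian codeword for the rest of the block. The source codebook does not depend on $f$, and the relay needs no channel knowledge beyond $f$. The following result is \cite[Theorem 8.3]{ADT}, in the form for channel-dependent schedules used in \cite[Sec.~IV]{NPTN} and \cite{KV12}.

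\begin{thm}\label{thm:qm}
There is a constant $\kappa_1$, depending only on $m,k,n$, with the following property. Let $f$ be a function of the channel that takes finitely many values and is known to $R$ and $D$. For every $\rho$ and $\nu>0$, quantize-map relaying at rate $r\log\rho$ with sufficiently long blocks has error probability at most
\[
\Pr\{C_\rho(f)\le r+\kappa_1/\log\rho\}+\nu.
\]
\end{thm}

\section{Achievability: Listen-Transmit Schedule}\label{sec:schedule}

\subsection{Global, Local and Blind Scheduling}

Let $r<r'<r_0=r_X(d)$. We construct a schedule with diversity at least $d$ at multiplexing gain $r$. Since $r<r_X(d)$ for every $d$ below the right side of \eqref{eq:main}, this completes the proof of Theorem~\ref{thm:main}.

Fix a value $o$ of the observation that occurs on $\Sigma_d$, and consider the patterns in $\Sigma_d$ with that observation. For two such patterns $P,P'$ we have $\mathcal R(P,P')\ge r_0$. Therefore the intervals
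\[
\{f\in[0,1]:x+fy\ge r_0\}=[\alpha_P,1],\qquad \{f\in[0,1]:x'+(1-f)z'\ge r_0\}=[0,\beta_{P'}]
\]
are nonempty and meet, that is, $\alpha_P\le\beta_{P'}$. The number $f_o=\sup_P\alpha_P$ lies in all of these intervals. So
\[
x+\min\{f_oy,(1-f_o)z\}\ge r_0
\]
for every pattern in $\Sigma_d$ with observation $o$.

By compactness of $\Sigma_d$, the left side stays above $r'$ for all patterns in $\Sigma_d$ whose observation lies in some closed ball about $o$. The interiors of finitely many of these balls cover all observations that occur on $\Sigma_d$.

The relay computes the observation of the actual channel, which is $(x_\rho,y_\rho,z_\rho)$, or $w_\rho$, or nothing. It uses the value $f_o$ of the first open ball that contains this observation, and $f=0$ if there is none. The event $C_\rho(f)\le r'$ then forces $(x_\rho,y_\rho,z_\rho,w_\rho)$ into a finite union of closed sets, none of which contains the point of a pattern in $\Sigma_d$. Lemma~\ref{lem:ld}(a) and Theorem~\ref{thm:qm} with $\nu=\rho^{-d}$ give $P_e\le2\rho^{-d}$ for large $\rho$.\hfill$\blacksquare$

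In particular, the optimal local schedule uses $\Gb$ only through $w_\rho$, the exponent that measures how unlikely the spectrum of $\Gb$ is.

\subsection{The $(1,1,2)$ Network}

Let $a=\eta\geq1$ and $b=c=1$. For $r\le1$ all three strategies give $\min\{\eta+2,4\}-3r$ \cite{NPTN}. The remaining range $1\le r\le2-1/\eta$ corresponds to $0\le d\le\min\{1,\eta-1\}$. On this range put
\begin{align*}
r_1&=2-\frac1{\eta-d},& r_2&=2-\frac d2-\frac2{2\eta+d},& r_3&=1+\frac{(\eta-1)(1-d)}{\eta-d},\\
r_4&=1+\frac{2(\eta-1)(1-d)}{2\eta-d},& r_5&=1+\frac{(\eta-1-d)(2-d)}{2(\eta-d)},& r_6&=1+\frac{(\eta-1-d)(1-d)}{\eta-2d},
\end{align*}
where $r_6=1$ if $\eta=2$ and $d=1$.

\begin{thm}\label{thm:112}
For $0\le d\le\min\{1,\eta-1\}$,
\[
r_\gl(d)=\min\{r_1,r_2,r_3\},\qquad r_\lo(d)=\min\{r_1,r_2,r_4\},\qquad r_\bl(d)=\min\{r_2,r_4,r_5,r_6\}.
\]
\end{thm}
\begin{IEEEproof}
Write $x=1-\xi$ and $z=1-\zeta$. Every pattern has $e\ge2\xi+w+\zeta$, and $y\ge\eta-1-w+\xi$ because $Y\geq V-U$. Conversely, if $\xi,w,\zeta\geq0$ and $2\xi+w+\zeta\le d$, some pattern attains equality in both. To obtain it, put $U=0$ and $Z=0$ on disjoint subsets of $[0,1)$ of lengths $\xi$ and $\zeta$, put $V=0$ on a subset of $[1,\eta)$ of length $w$, and take $Y=V-U$.

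So we may replace $\Sigma_d$ by the simplex $2\xi+w+\zeta\le d$, on which the two cuts are
\[
1+f(\eta-1-w)-(1-f)\xi\qquad\text{and}\qquad 2-f-\xi-(1-f)\zeta .
\]
Its nonzero vertices are $P_1$ ($w=d$), $P_2$ ($\xi=d/2$) and $P_3$ ($\zeta=d$), and the origin is never worse than these. Equating the two cuts gives $\mathcal R(P_i,P_i)=r_i$, which proves the global formula.

The first cut is smallest at $P_1$ or $P_2$, and the second at $P_2$ or $P_3$. The pairs $(P_2,P_2)$, $(P_2,P_3)$, $(P_1,P_2)$ and $(P_1,P_3)$ give $r_2,r_4,r_5$ and $r_6$. This proves the blind formula.

For the local formula fix $w=d-s$ with $0\le s\le d$. The first cut is smallest at $\xi=s/2$, and the second at $\xi=s/2$ or at $\zeta=s$. The two pairs give
\[
2-\frac s2-\frac1{\eta-d+3s/2}\qquad\text{and}\qquad 1+\frac{(1-s)(\eta-1-d+s)}{\eta-d+s/2}.
\]
Each is an affine function plus a negative constant divided by a positive affine function, and is therefore concave in $s$. Both equal $r_1$ at $s=0$, and they equal $r_2$ and $r_4$ at $s=d$.
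\end{IEEEproof}

The formula in \cite[Theorem III.1]{NPTN} amounts to $r_\gl=\min\{r_1,r_3\}$. It omits $r_2$, the event in which only the direct link fades. For $d>0$,
\[
r_2<r_1\iff(\eta-d)(2\eta+d)>6,\qquad r_2<r_3\iff(4-\eta-d)(2\eta+d)>6.
\]
Both inequalities hold for small $d$ when $\sqrt3<\eta<3$. The first never holds for $\eta\le\sqrt3$, and the second never holds for $\eta\ge3$. So that formula needs correction exactly for $\sqrt3<\eta<3$. For example, at $\eta=2$ and $d=1/2$ it gives $r=4/3$, whereas the true value is $47/36$. In the variables of \cite{NPTN}, the omitted point is $(\alpha_1,\alpha_2,\alpha_{sr})=(3/4,1,2)$.

\section{Equal SNR Exponents}\label{sec:equal}

Let $a=b=c=1$ and consider the global strategy. There is one band, and by \eqref{eq:id} a state $(U,Y,Z)$ has cost
\begin{equation}\label{eq:Q}
Q=(m-U)(n-U)+(k-Y)(m-U-Y)+(k-Z)(n-U-Z).
\end{equation}
Write $\ip{s}$ for the linear interpolation of $s^2$ between integers.

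\subsection{Half Duplex and Full Duplex}

The full duplex DMT is $d_{\rm FD}=\min\{d_{m+k,n},d_{m,n+k}\}$ \cite{YE}.

\begin{thm}[proved in Appendix~\ref{app:fd}]\label{thm:fd}
Let $q=\min\{m,n\}$, $\Delta=|m-n|$ and $\delta_j=j^2/(2j+\Delta)$. Then $d_\gl(r)=d_{\rm FD}(r)$ for all $0<r\le q$ if and only if
\begin{equation}\label{eq:fd}
k\le\min_{1\le j\le q}\frac{j(j+\Delta)-\ip{\delta_j}}{\delta_j}-\Delta .
\end{equation}
\end{thm}

The condition reads $k\le(\Delta+1)^2$ when $q=1$. It reads $k=1$ when $m=n$, in agreement with \cite{KV10}, and $k\le4$ when $|m-n|=1$. In \cite[Sec.~I]{KV12} (arXiv version) the two tradeoffs are reported to agree whenever $m>n\ge k$. This fails for $(m,k,n)=(6,5,5)$. The state $(4,2,1)$ gives $d_\gl(14/3)\le2$, while $d_{\rm FD}(14/3)=7/3$.

\subsection{The Symmetric Network}

For $m=n$, Karmakar and Varanasi \cite[Theorem 4 and Remark 2]{KV10} bound $d_\gl$ from above by a minimum of explicit curves. They conjecture that the bound is tight, on numerical evidence for $n\le10$ and $k\le15$. With $\delta=n-r$, their curves are $d_{n,n+k}(r)$, $d_{2n,2n}(2r)$, a curve that is at least $n^2$, and the following two families, each used only for integers $1\le N\le2\delta$:
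\begin{align}
&\ip{j}+2(k-N)(j-N),&&j=\delta+N/2,\label{eq:fam1}\\
&\ip{j}+(k-N)(j-N),&&j=\big(\delta+\sqrt{\delta^2+4N\delta}\big)/2.\label{eq:fam2}
\end{align}

\begin{prop}
The conjecture is false for $m=k=n=17$ at $r=204/19$.
\end{prop}
\begin{IEEEproof}
The state $(U,Y,Z)=(6,9,10)$ has $U+YZ/(Y+Z)=204/19$ and $Q=121+16+7=144$. Hence $d_\gl(r)\le144$. We check that every curve exceeds $144$ at $\delta=119/19$.

The first three exceed $145$, $156$ and $288$. Since $\ip j\ge j^2$, the value \eqref{eq:fam1} is at least $\delta^2+34\delta-(\delta+17)N+5N^2/4$. Over the integers this is smallest at $N=9$, where it exceeds $144.05$. In \eqref{eq:fam2}, $N=11$ and $N=12$ give $j>12$, and hence a value above $144$. For $N=1,\dots,10$ the values, rounded down, are
\[
149.3,\ \ 149.7,\ \ 148.8,\ \ 147.1,\ \ 145.8,\ \ 144.4,\ \ 144.1,\ \ 144.1,\ \ 145.2,\ \ 147.2 .
\]
\end{IEEEproof}

In this state both relay links fade, and by different amounts. Corollary~\ref{cor:finite} supplies a complete list of curves.

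\appendices

\section{Proof of Lemma~\ref{lem:ld}}\label{app:ld}

We say that a family of random vectors has \emph{exponent} $I$ if it satisfies the large deviation principle with speed $\log\rho$ and rate function $I$. All our vectors stay in a compact set, except with probability smaller than every power of $1/\rho$. It therefore suffices to estimate the probabilities of small balls \cite[Theorem 4.1.11]{DZ}.

We use the contraction principle and the following chain rule. Suppose $\theta_\rho$ has exponent $I$ and is independent of a random function $\xi_\rho(\cdot)$ that has a fixed Lipschitz constant. Suppose also that $\xi_\rho(\theta)$ has exponent $I(\cdot\,|\,\theta)$ for each fixed $\theta$. Then $(\theta_\rho,\xi_\rho(\theta_\rho))$ has exponent $I(\theta)+I(\xi\,|\,\theta)$. Indeed, on a small ball about $\theta$ we may replace $\xi_\rho(\theta_\rho)$ by $\xi_\rho(\theta)$, and the probability then factors.

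\subsection{Overlap of two spectra}

The \emph{profile} of $u\in[0,\infty)^N$ is $U(t)=\#\{i:u_i>t\}$. Let $u,v$ have profiles $U,V$. An integer step function $K$ is \emph{admissible} if
\[
(U+V-N)^+\le K\le\min\{U,V\},
\]
and its cost is $\Gamma(K)=\int K(N-U-V+K)\,dt$. Let $\Ab$ and $\Bb$ be Hermitian with eigenvalues $\rho^{-u_i}$ and $\rho^{-v_i}$, and let their eigenbases differ by a Haar distributed unitary matrix. Define
\[
\kappa_\rho(u,v)=-\log\det(\Ab+\Bb)/\log\rho .
\]
Moving every $u_i$ and $v_i$ by at most $\epsilon$ changes $\kappa_\rho$ by at most $N\epsilon$, so the chain rule applies to it.

\begin{lem}\label{lem:overlap}
The exponent of $\kappa_\rho(u,v)$ at $\kappa$ is the least $\Gamma(K)$ over nonincreasing admissible $K$ with $\int K=\kappa$.
\end{lem}
\begin{IEEEproof}
We use induction on $N$. For $N=1$, $\kappa_\rho\to\min\{u_1,v_1\}$, and the only admissible function is $K=UV$, which has cost $0$.

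For $N>1$, order both vectors increasingly and assume by symmetry that $v_1\le u_1$. Split $\mathbb C^N$ into the eigenvector of $\Bb$ for $\sigma=\rho^{-v_1}$ and its orthogonal complement. In this splitting $A_{11}\le\sigma$, and $\Ab_{21}\Ab_{12}\preceq A_{11}\Ab_{22}$ because $\Ab\succeq0$. So the corner entry of $\Ab+\Bb$ lies in $[\sigma,2\sigma]$, and its Schur complement lies between $\frac12\Ab_{22}+\Bb_{22}$ and $\Ab_{22}+\Bb_{22}$. If $\rho^{-u'_i}$ are the eigenvalues of $\Ab_{22}$ and $v'=(v_2,\dots,v_N)$, then
\begin{equation}\label{eq:rec}
\kappa_\rho(u,v)=v_1+\kappa_\rho(u',v')+O(1/\log\rho).
\end{equation}
The eigenbasis of $\Bb_{22}$ is again Haar distributed, independently of $u'$.

The matrix $\Ab_{22}$ is the compression of $\Ab$ to a uniformly random hyperplane. If $\Ab$ has eigenvalues $\lambda_1>\dots>\lambda_N$, the eigenvalues $\lambda'_i$ of the compression interlace them and have density
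\[
(N-1)!\,\prod_{i<j}(\lambda'_i-\lambda'_j)\Big/\prod_{i<j}(\lambda_i-\lambda_j),
\]
see \cite{Bar}. Substituting $\lambda'_i=\rho^{-u'_i}$ shows that $u'$ has exponent $\sum_i(N-i)(u'_i-u_i)$ on the set $u_i\le u'_i\le u_{i+1}$. Ties among the $u_i$ follow by perturbation, since $u'$ is $1$-Lipschitz in $u$ for the maximum norm. In terms of profiles, the constraint is $U'\in\{U-1,U\}$ and the exponent is $\int U\,1\{U'=U\}\,dt$.

By \eqref{eq:rec} and induction, we must minimize this integral plus the cost of a nonincreasing $K'$ that is admissible for $(U',V')$ in dimension $N-1$. For $t<v_1$ we have $U=V=N$ and $U'=V'=K'=N-1$. There we set $K=N$, and all costs vanish. For $t\ge v_1$ we have $V'=V\le N-1$, and we set $K=K'$. Then $K$ is nonincreasing and admissible, and $\int K=v_1+\int K'$. For $t\geq v_1$ the combined integrand is
\[
U\,1\{U'=U\}+K(N-1-U'-V+K)=K(N-U-V+K)+(U-K)\,1\{U'=U\}.
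\]
So the combined cost is at least $\Gamma(K)$. Conversely, given a nonincreasing admissible $K$, take $U'=\max\{U-1,K\}$ and $K'=K$ for $t\ge v_1$. Then $U'$ is a valid profile, $K'$ is admissible, and the last term vanishes.
\end{IEEEproof}

\subsection{Removing the ordering}

\begin{lem}\label{lem:sort}
Let $U,V$ be compactly supported step functions with values in $\{0,\dots,N\}$, and let $K$ be admissible for them. Let $U^*,V^*$ be their nonincreasing rearrangements. Then some nonincreasing $K^*$, admissible for $(U^*,V^*)$, has $\int K^*\ge\int K$ and cost at most that of $K$.
\end{lem}
\begin{IEEEproof}
For $\mu\ge0$ and integers $U,V$, let $g(U,V)$ be the minimum of $K(N-U-V+K)-\mu K$ over admissible integers $K$. We first show that
\begin{equation}\label{eq:sub}
g(U,V)+g(U+1,V+1)\le g(U+1,V)+g(U,V+1).
\end{equation}
Let $K_1\le K_2$ be minimizers for the two terms on the right, in increasing order. Then $K_1$ is admissible for $(U,V)$. If $K_2$ is admissible for $(U+1,V+1)$, these choices make the left side at most the right side plus $K_1-K_2$. Otherwise $K_1=K_2=j:=U+V+1-N\geq0$, and the right side is $-2\mu j$. The choices $(j-1)^+$ and $j+1$ then prove \eqref{eq:sub}.

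Since $g(U,0)=g(0,V)=0$, \eqref{eq:sub} says that $g$ is a combination of the functions $1\{U\ge i\}1\{V\ge j\}$, $i,j\ge1$, with nonpositive coefficients. Rearrangement can only increase the integrals of these functions. Hence
\[
\int g(U^*,V^*)\le\int g(U,V),
\]
which is an instance of Lorentz's inequality \cite{Lor}. Likewise $\int\min\{U^*,V^*\}\ge\int\min\{U,V\}\ge s:=\int K$.

The function $(U^*+V^*-N)^+$ has cost $0$, and we are done if its integral is at least $s$. Otherwise, let $K^-_\mu\le K^+_\mu$ be the least and greatest minimizers in $g(U^*,V^*)$. They are obtained by rounding $(U^*+V^*-N+\mu)/2$ to a nearest integer and projecting on the admissible interval, so they are nonincreasing in $t$. As $\mu$ grows they rise from $(U^*+V^*-N)^+$ to $\min\{U^*,V^*\}$. Thus some $\mu$ has $\int K^-_\mu\le s\le\int K^+_\mu$.

Let $K^*$ equal $K^+_\mu$ below a level $\tau$ and $K^-_\mu$ above it, with $\tau$ chosen so that $\int K^*=s$. It is nonincreasing, and its cost is
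\[
\int g(U^*,V^*)+\mu s\le\int g(U,V)+\mu s\le\Gamma(K).
\]
\end{IEEEproof}

\subsection{The three links}

Write the eigenvalues of $\Ib+\rho^c\Hb^\dagger\Hb$, $\Ib+\rho^a\Gb^\dagger\Gb$ and $\Ib+\rho^b\Fb\Fb^\dagger$ as $\rho^{u_i}$, $\rho^{v_i}$ and $\rho^{\omega_i}$, with profiles $U,V,W$. The matrix $\Ib+\rho^c\Hb\Hb^\dagger$ also has profile $U$. The vectors $u,v,\omega$ are independent. By \cite{ZT}, $u$ has exponent
\[
\sum_{i\le\min\{m,n\}}(m+n-2i+1)(c-u_i)=\int_0^c(m-U)(n-U)\,dt
\]
on the set $c\ge u_1\ge u_2\ge\dots\ge0$, and $u_i=0$ for $i>\min\{m,n\}$. Similarly, $v$ and $\omega$ have exponents $\int_0^a(m-V)(k-V)\,dt$ and $\int_0^b(n-W)(k-W)\,dt$.

Apply $\det(\mathbf M+\mathbf N)=\det\mathbf M\det\mathbf N\det(\mathbf M^{-1}+\mathbf N^{-1})$ to these matrices. Up to errors $O(1/\log\rho)$,
\[
x_\rho=\int U,\qquad y_\rho=\int V-\kappa_\rho(u,v),\qquad z_\rho=\int W-\kappa_\rho(u,\omega),
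\]
where the overlaps are taken in dimensions $m$ and $n$. By unitary invariance, the two relative eigenbases are Haar distributed and independent of each other and of the spectra. This remains true conditionally on $\Gb$.

By Lemma~\ref{lem:overlap} and the chain rule, the joint exponent is the least value of
\begin{equation}\label{eq:total}
\int_0^c(m-U)(n-U)+\int_0^a(m-V)(k-V)+\int_0^b(n-W)(k-W)+\Gamma(K)+\Gamma(L).
\end{equation}
Here $K$ and $L$ are nonincreasing and admissible for $(U,V)$ and $(U,W)$, and their integrals are the two overlaps. Put $Y=V-K$ and $Z=W-L$. Then $(U,V,Y,Z)$ is a pattern. By \eqref{eq:id} with $(n,W,Z)$ in place of $(m,V,Y)$, the value \eqref{eq:total} equals
\[
e+\int_0^b(k-W)(U+Z-W)\,dt\ \ge\ e .
\]
The upper bound for closed sets, with the compactness of $\Sigma$, now gives (a).

For (b), start from any pattern. Set $K=V-Y$. On $[0,b)$ set $W=\min\{k,U+Z\}$, set $W=0$ elsewhere, and let $L=W-Z$. Then $K$ and $L$ are admissible and \eqref{eq:total} equals $e$. Rearrange $U,V,W$ and apply Lemma~\ref{lem:sort} to $K$ and to $L$. This leaves $x$ and $w$ unchanged, and does not increase $y$, $z$ or \eqref{eq:total}.

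Let $v^*$ be the vector with profile $V^*$, and let $\mathcal G$ be the set of $\Gb$ whose vector $v$ is within $\epsilon/(2m)$ of $v^*$ in each coordinate. Then $\Pr\{\Gb\in\mathcal G\}\ge\rho^{-w-\epsilon}$ for large $\rho$. For $\Gb\in\mathcal G$, replacing $v$ by $v^*$ changes $x_\rho+y_\rho$ by at most $\epsilon/2$ and leaves $x_\rho$ and $z_\rho$ unchanged. After this replacement the conditional law no longer depends on $\Gb$. Its exponent at the rearranged configuration is at most $e-w$, which proves (b).\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:fd}}\label{app:fd}

The cost \eqref{eq:Q} and the rate are symmetric under $(m,Y)\leftrightarrow(n,Z)$, so assume $m=n+\Delta$. Then $d_{\rm FD}(n-\delta)=\Phi(\delta)$, where
\[
\Phi(\delta)=\ip\delta+(\Delta+k)\delta\le\delta\,(\lceil\delta\rceil+\Delta+k).
\]
The function $\Phi$ is convex and increasing. Condition \eqref{eq:fd} says that
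\begin{equation}\label{eq:crit}
\Phi(\delta_j)\le j(j+\Delta)\qquad\text{for }1\le j\le n .
\end{equation}

\subsection{Necessity}

If $k\le j+\Delta$, the $j$th inequality holds, because $\Phi(\delta_j)\le\frac j2(j+\Delta+k)$. So if it fails, then $k>j+\Delta$ and $(U,Y,Z)=(n-j,j+\Delta,j)$ is a state. Its rate is $n-\delta_j$ and its cost is $j(j+\Delta)$. Hence $d_\gl(n-\delta_j)<d_{\rm FD}(n-\delta_j)$.

\subsection{Sufficiency}

Assume \eqref{eq:crit}. We always have $d_\gl\le d_{\rm FD}$. The rate $x+yz/(y+z)$ is concave, so by Jensen's inequality it suffices to show that each state satisfies
\[
Q\ge\Phi\big(j-YZ/(Y+Z)\big),\qquad j=n-U.
\]
If $Y<Z$, exchanging $Y$ and $Z$ gives a state with the same rate and no larger cost. So assume $Y\ge Z$. If $Z=0$, then $Q\ge j(j+\Delta)+kj=\Phi(j)$.

For $Z\geq1$ put $i=j-Z$, $M=Z+\Delta$ and $g=Z^2/(Y+Z)\le Z/2$. The argument of $\Phi$ above is $i+g$, and
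\[
\Phi(i+g)=\Phi(i)+\Phi(g)+2ig,\qquad Q=\Phi(i)+iZ+ZM+(k-Y)(i+M-Y).
\]
Since $2g\le Z$ and $i+M-Y\ge0$, it is enough to prove
\begin{equation}\label{eq:goal}
\Phi(g)\le ZM+(k-Y)(M-Y)^+ .
\end{equation}
If $Y\ge M$, then $g\le\delta_Z$, and \eqref{eq:goal} follows from \eqref{eq:crit} with $j=Z$. From now on $Z\le Y<M$, so $\Delta\ge1$.

\subsubsection{Case $Z=1$}
Here $\Phi(g)=g(k+M)\le(k+M)/2\le M+k-Y$, which gives \eqref{eq:goal}.

\subsubsection{Case $8\Delta\le3Z$}
Condition \eqref{eq:crit} with $j=\Delta$ gives $k+\Delta\le6\Delta-1$. Hence
\[
\Phi(g)\le\frac Z2\Big(6\Delta-1+\frac{Z+1}2\Big)\le\frac Z2(2\Delta+2Z)=ZM .
\]

\subsubsection{Case $8\Delta>3Z$ and $Z\ge2$}
The slope of $\Phi$ on $[0,Z/2]$ is at most $k+M$, and $g-\delta_Z=g(M-Y)/(M+Z)$. So \eqref{eq:crit} with $j=Z$ proves \eqref{eq:goal} unless
\[
(k+M)\,\frac{g}{M+Z}>k-Y .
\]
Suppose this inequality holds. Since $M>11Z/8$ we have $g/(M+Z)\le4/19$, and therefore $k+M<\frac{19}{15}(Y+M)$. Also $\lceil g\rceil\le\lceil Z/2\rceil\le2Z/3$. Thus
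\[
\Phi(g)\le g\Big(k+M-\frac Z3\Big)\le Z^2\,\frac{\frac{19}{15}(Y+M)-\frac Z3}{Y+Z}\le Z\,\frac{14Z+19M}{30}\le ZM .
\]
The third inequality holds because $\frac{19}{15}\Delta>Z/3$, so that the fraction decreases in $Y$ and is largest at $Y=Z$. The last holds because $11M\ge14Z$. This proves \eqref{eq:goal} in all cases.\hfill$\blacksquare$

\end{document}
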